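\documentclass[amsmath,amssymb,aps,pra,onecolumn,notitlepage]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Quantum Boltzmann equation for a mobile impurity of nearly equal mass\\ in a degenerate Tonks-Girardeau gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the momentum relaxation of an impurity weakly coupled to a Tonks-Girardeau gas at zero temperature. Two different kinetic equations are known for this system. One holds when the mass mismatch between impurity and gas particles is much larger than the coupling, and the other at equal masses. We find, in closed form, the kinetic equation for an arbitrary ratio of these two small parameters. We prove that it describes the exact many-body evolution uniformly in time, without truncating the Hilbert space and without using integrability. The total scattering rate does not depend on the ratio. The final distribution does, because the impurity can either leave the hole it creates or bind to it. In the crossover region a fast and slightly heavy impurity ends up moving backwards, with an average velocity of up to about half the Fermi velocity.
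\end{abstract}
\maketitle

\section{Introduction}

A particle moving through a one-dimensional quantum gas need not come to rest. Such motion was found numerically in Refs.~\cite{Mathy,Knap}, established by energy bounds in Ref.~\cite{Lych}, and recently observed with ultracold atoms \cite{Horvath}. The simplest host in which the relaxation can be followed is the Tonks-Girardeau gas, which is equivalent to free fermions \cite{Girardeau}. We set $\hbar$, the Fermi momentum and the host mass to one. The impurity has mass $\eta$ and initial momentum $p_0$. It repels the host particles through the potential $2\pi\gamma\,\delta(x)$, with $\gamma>0$.

At weak coupling and $|\eta-1|\gg\gamma$ the relaxation is described by the Boltzmann equation with Golden Rule rates \cite{Burovski,GLC,Gamayun}. As the masses approach each other, a single collision becomes enough to bring an impurity with $p_0>1$ into the interval $|p|<1$. The Golden Rule then gives the asymptotic distribution
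\be\label{nB}
n^B(p)=\frac{1}{\ell_0\,(p_0-p)},\qquad \ell_0=\ln\frac{p_0+1}{p_0-1}.
\ee
At exactly equal masses the impurity and the hole have the same velocity and scatter repeatedly. By summing ladder diagrams, Gamayun \cite{Gamayun} obtained a different kinetic equation, which leads to
\be\label{nL}
n^L(p)=\frac{p_0^2-1}{2\,(p_0-p)^2}.
\ee
The first moment of Eq.~\eqref{nL} agrees with the Bethe ansatz result \cite{Burovski}. Exact results at finite coupling have since been obtained \cite{Injection,GLZ,SantAna}, but they rest on integrability \cite{McGuire} and require $\eta=1$.

Reference~\cite{Burovski} pointed out that the ratio $|\eta-1|/\gamma$ decides which of the two answers applies. The ladder self-energy of Ref.~\cite{Gamayun} is written for any $\eta$, but it is evaluated only in the two extreme cases. To our knowledge the kinetics between them has remained unknown. This is the regime in which integrability is broken on the energy scale of the impurity-hole interaction itself.

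Here we solve this problem. Let
\be\label{limit}
\gamma\to0,\qquad \eta\to1,\qquad \frac{\eta-1}{2\gamma}\to\mu\in[-\infty,\infty].
\ee
The kinetic equation is
\be\label{kin}
\frac{\partial n(p,t)}{\partial t}=2\pi\gamma^2\int dp'\,\big[W_\mu(p',p)\,n(p',t)-W_\mu(p,p')\,n(p,t)\big].
\ee
The kernel $W_\mu(p_0,p)$ vanishes unless $|p_0|>1>|p|$, and it is even under the reflection of both momenta. For $p_0>1$,
\be\label{W}
W_\mu(p_0,p)=\frac{\mu^2\,(p_0-p)}{\big[\mu(p_0-p)-\ell_0+\ln\frac{1+p}{1-p}\big]^2+\pi^2}+Z\,\phi_b(p)^2 .
\ee
Here $\phi_b(p)\propto 1/[(p_0-p)(b+\mu p)]$ is normalized in $L^2(-1,1)$. The numbers $b>|\mu|$ and $Z$ are uniquely fixed by
\be\label{bZ}
\int_{-1}^{1}\frac{dq}{(p_0-q)(b+\mu q)}=1,\qquad
\frac1Z=\int_{-1}^{1}\frac{dq}{(p_0-q)(b+\mu q)^2}.
\ee
For $\mu=\pm\infty$ we set $W_\mu=1/(p_0-p)$. We will see that $\int W_\mu(p_0,p)\,dp=\ell_0$ for every $\mu$. The asymptotic distribution is therefore $W_\mu/\ell_0$, which reduces to Eq.~\eqref{nL} at $\mu=0$ and to Eq.~\eqref{nB} at $\mu=\pm\infty$. The precise statement is the following.

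\medskip\noindent\textbf{Theorem.} \emph{Let the impurity be injected with momentum $p_0>1$ into the infinite Fermi sea, and put $\Gamma=2\pi\gamma^2\ell_0$. In the limit \eqref{limit}, for every bounded continuous function $\varphi$ of the impurity momentum $\hat p$, and also for $\varphi(p)=p$,}
\be\label{main}
\sup_{t\ge0}\left|\langle\varphi(\hat p)\rangle_t-e^{-\Gamma t}\varphi(p_0)-\frac{1-e^{-\Gamma t}}{\ell_0}\int_{-1}^1 W_\mu(p_0,p)\,\varphi(p)\,dp\right|\to0 .
\ee
\emph{For $|p_0|<1$ one has $\langle\varphi(\hat p)\rangle_t\to\varphi(p_0)$, also uniformly in $t$.}
\medskip

Equation~\eqref{main} is the solution of Eq.~\eqref{kin}. It holds for all times, whereas the diagrammatic treatment of Ref.~\cite{Gamayun} is restricted to $t\lesssim\gamma^{-2}\ln\gamma^{-2}$. By linearity it extends to any initial momentum distribution without atoms at $\pm1$.

Two ingredients of Eq.~\eqref{W} have appeared before. The denominator of the first term is the scaling limit of the ladder factor of Ref.~\cite{Gamayun}. The first equation in \eqref{bZ} is the scaling limit of the equation for the impurity-hole bound state, derived in a truncated Hilbert space by Schecter, Gangardt and Kamenev \cite{SGK} (see also Ref.~\cite{Lamacraft}). What we add is the probability $Z/\ell_0$ of forming this state, the complete kernel, and the proof that no other process contributes at any time.

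Section~\ref{setup} defines the model and collects energy inequalities. In Sec.~\ref{decay} we derive the decay of the initial state. In Sec.~\ref{asym} we find the distribution of the decay products and complete the proof. The average momentum is computed in Sec.~\ref{mean}, and Sec.~\ref{disc} contains a discussion.

\section{Physical system and general setup}\label{setup}

We work directly in the thermodynamic limit. The states of the gas form the Fock space over the Fermi sea $\Omega$. It is generated by particle operators $c_k^\dagger$, $|k|>1$, and hole operators $d_q^\dagger$, $|q|<1$, normalized to delta functions. With $\omega_k=|k^2-1|/2$, the energy and momentum of the excitations are
\be
T=\int\omega_k c_k^\dagger c_k\,dk+\int\omega_q d_q^\dagger d_q\,dq,\qquad
\Pi=\int k\,c_k^\dagger c_k\,dk-\int q\,d_q^\dagger d_q\,dq .
\ee
The charge $Q$, the number of particles minus the number of holes, is conserved. In the frame of the impurity \cite{LLP}, at total momentum $P$, we have $\hat p=P-\Pi$ and
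\be\label{H}
H(P)=T+\frac{(P-\Pi)^2}{2\eta}+\gamma V,\qquad
V=\psi^\dagger\psi-2=c^\dagger c-d^\dagger d+c^\dagger d^\dagger+dc .
\ee
Here $c=\int c_k\,dk$, $d=\int d_q\,dq$, and $\psi=c+d^\dagger$ is the host field at the impurity. The Hartree constant has been subtracted. We write $H=H(p_0)$ and $E_0=p_0^2/2\eta$, and $\langle\cdot\rangle_t$ is the average in the state $e^{-iHt}\Omega$. One-hole states are denoted by $\ket f=\int f(q)d_q^\dagger\Omega\,dq$, so that $\ket1=d^\dagger\Omega$. A superscript $0$ on a Hamiltonian or a resolvent means that $\gamma V$ is omitted. Constants $C$ may change from line to line but never depend on $\gamma$, $\eta$ or $t$.

By the anticommutation relations $\|d\|=\sqrt2$, and the part of $c$ or $d$ with momenta within $\epsilon$ of the Fermi points has norm $\sqrt{2\epsilon}$. The remaining part is bounded by $C_\epsilon T^{1/2}$, by the Cauchy-Schwarz inequality with weight $\omega_k$. Thus for every $\epsilon>0$
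\be\label{Vb}
\pm V\le\epsilon+C_\epsilon T .
\ee
This defines $H(P)$ as a self-adjoint form sum. We introduce
\be
\Lambda=1+T+\Pi^2,\qquad \|u\|_\pm=\|\Lambda^{\pm1/2}u\| .
\ee
For bounded real $P$, the operator $H(P)+C$ is comparable to $\Lambda$. Also $\|\psi u\|\le C\|u\|_+$ and $\|\psi^\dagger u\|_-\le C\|u\|$. Energy conservation gives $\langle\hat p^2\rangle_t\le C$, so it suffices to prove the theorem for smooth, compactly supported $\varphi$.

We need lower bounds on the energy. Let $\omega_{\min}(x)=x_*-x_*^2/2$, where $x_*$ is the distance from $x$ to the nearest even integer. This function is subadditive, being a concave increasing function of that distance. A hole adds $1-q$ to $\Pi-Q$ and has energy $\omega_{\min}(1-q)$. A particle adds $k-1$ and has energy at least $\omega_{\min}(k-1)+(|k|-1)^2/2$. Therefore
\be\label{edge}
T\ge\omega_{\min}(\Pi-Q)+\frac12\int(|k|-1)^2c_k^\dagger c_k\,dk .
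\ee

For $Q=0$ this gives $T\ge|\Pi|-\Pi^2/2$. Let $|P|\le\bar P<1$, and apply this inequality to the fraction $(1+\bar P)/2$ of $T$. Together with Eq.~\eqref{Vb} it yields, for $\eta$ close to 1,
\be\label{sub}
H(P)-\frac{P^2}{2\eta}\ge\frac1C\,(T+|\Pi|+\Pi^2)-o(\gamma).
\ee
The last term is absent for $H^0(P)$. If $|p_0|<1$, Eq.~\eqref{sub} and energy conservation give $\langle|\hat p-p_0|\rangle_t=o(\gamma)$. This is essentially the argument of Ref.~\cite{Lych}, and it proves the last sentence of the theorem. From now on $p_0>1$.

For $Q=-1$ we define $A=T+(\Pi^2-1)/2$. Equation~\eqref{edge} gives
\be\label{A}
A\ge\frac12\max(\Pi^2-1,0)+\frac12\int(|k|-1)^2c_k^\dagger c_k\,dk,\qquad \Lambda\le2A+2 .
\ee

Finally, we use the exact pull-through identities
\be\label{pull}
H(P)c_k^\dagger=c_k^\dagger[H(P-k)+\omega_k]+\gamma\psi^\dagger,\qquad
H(P)d_q^\dagger=d_q^\dagger[H(P+q)+\omega_q]-\gamma\psi .
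\ee
They will be applied to smooth, compactly supported families of vectors of finite norm $\|\cdot\|_+$, integrated over $k$ or $q$. They lead to the Hamiltonians
\be
H_k=H(p_0-k)+\omega_k\quad(Q=-1),\qquad H_{kq}=H(p_0-k+q)+\omega_k+\omega_q\quad(Q=0).
\ee
These describe the full interacting system left after the removal of a particle, or of a particle and a hole. Their resolvents are $G_k=(H_k-z)^{-1}$ and $G_{kq}=(H_{kq}-z)^{-1}$. The free energy transfer is
\be\label{Ekq}
E_{kq}=\frac{k-q}{\eta}\left(k\,\frac{\eta+1}{2}+q\,\frac{\eta-1}{2}-p_0\right).
\ee
If $I$ is a closed interval not containing $\pm1$ and $N_I$ counts the excitations in it, then
\be\label{norm}
\Big\|\int_I c_k^\dagger u_k\,dk\Big\|^2\le\int_I\langle u_k,(1+N_I)u_k\rangle\,dk\le C\int_I\|u_k\|_+^2\,dk .
\ee
The first inequality follows by applying the Cauchy-Schwarz inequality to the exchange term. It is an equality when $N_Iu_k=0$. The same holds for holes.

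\section{Quantum Boltzmann equation}\label{decay}

\subsection{Estimates uniform in time}

Let $a(t)=e^{-iE_0t}a_1(\gamma^2t)$, where the Fourier transform of $a_1$ is smooth and compactly supported. Then $\hat a(E)=\int a(t)e^{iEt}dt$ is supported in $|E-E_0|\le C\gamma^2$. Define
\be
\cL_t[X]=\lim_{\delta\downarrow0}\int\frac{dE}{2\pi}\,\hat a(E)\,e^{-iEt}X(E+i\delta).
\ee
For $K=H$, $H_k$ or $H_{kq}$ we have $\cL_t[(K-z)^{-1}]=F_t(K)$, where
\be\label{F}
F_t(x)=i\int_{-\infty}^t a(t')e^{-ix(t-t')}dt',\qquad |F_t(x)|\le\frac{C}{|x-E_0|+\gamma^2}.
\ee
The bound follows from one integration by parts, and it also holds at finite $\delta$. In particular $\|F_t(K)u\|_+\le C\gamma^{-2}\|u\|_-$.

Unless stated otherwise, $\mathrm{Im}\,z>0$ and $z-E_0=O(\gamma^2)$. We write $R(z)=O_\pm(x)$ if $\|R\|_\pm+\gamma^2\|\partial_zR\|_\pm\le Cx$ for such $z$. Then
\be\label{resp}
R=O_-(x)\quad\Longrightarrow\quad\sup_t\big\|\cL_t[(K-z)^{-1}R]\big\|\le Cx/\gamma^2 .
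\ee
To see this, multiply $R$ by a smooth cutoff equal to one on the support of $\hat a$, and write the product as $\int e^{iEt'}\check R(t')dt'$. The Plancherel and Cauchy-Schwarz inequalities give $\int\|\check R\|_-dt'\le Cx$. Each factor $e^{iEt'}$ only shifts $t$, so Eq.~\eqref{F} applies. A remainder of size $o(\gamma^2)$ is thus negligible at all times.

\subsection{Integration over the momentum of an outgoing excitation}

A resolvent becomes regular when it is integrated over the momentum of an excitation that moves away from the impurity. We use the following version of Mourre's positive commutator method \cite{Mourre}. Let $K(x)$ be $H_k$ as a function of $k$, or $H_{kq}$ as a function of $q$. It is a quadratic polynomial in $x$. Put $\Lambda_g=g+T+\Pi^2$ with $0<g\le1$. Suppose that on some interval, with a fixed sign and a fixed $\beta>0$,
\be\label{mourre}
\pm K'(x)+\beta\,[K(x)-\mathrm{Re}\,z]\ge\Lambda_g/C,\qquad |K''|\le Cg .
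\ee
For $\zeta=x\mp iy$ with small $y>0$ we have $K(\zeta)=K(x)\mp iyK'(x)-y^2K''/2$. Hence
\be\label{coerc}
(\beta y\,\mathrm{Re}-\mathrm{Im})\,\langle u,[K(\zeta)-z]u\rangle\ge\frac{y}{2C}\langle u,\Lambda_gu\rangle .
\ee
Since $\Lambda_g\ge g\Lambda$, the Lax-Milgram lemma shows that $G(\zeta)=[K(\zeta)-z]^{-1}$ exists, is analytic, and satisfies
\be\label{Gb}
\|G(\zeta)u\|_+\le\frac{C}{gy}\|u\|_- .
\ee
Let $f$ be smooth and supported in the interval. Stokes' formula for an almost analytic extension of $f$ \cite{HS} reads
\be\label{stokes}
\int f(x)G(x)\,dx=\iint_{y>0}f^\sharp(\zeta)\,G(\zeta)\,dx\,dy .
\ee
Here $f^\sharp$ is proportional to the $\bar\partial$ derivative of the extension. It is supported at small $y$ and is $O(y^n)$ for every $n$. Inverse powers of $y$ are therefore harmless, and the left side is bounded uniformly in $\mathrm{Im}\,z$.

For $H_k$, condition \eqref{mourre} holds with $g=1$ and the upper sign. Indeed, at $k=p_0$, $\eta=1$ and $\gamma=0$ we have $H_k-E_0=A$ and $\partial_kH_k=p_0+\Pi$. By Eq.~\eqref{A}, $\Pi+A\ge-1$, so
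\be
p_0+\Pi+p_0A\ge(p_0-1)(1+A)\ge(p_0-1)\Lambda/2 .
\ee
This inequality survives perturbations that are small relative to $\Lambda$. Thus Eq.~\eqref{Gb} holds for $G_k$ and $G_k^0$ when $\mathrm{Re}\,k$ lies in a small fixed interval $I$ around $p_0$ and $\mathrm{Re}\,z$ lies in a fixed neighborhood of $E_0$. By Eq.~\eqref{A} we may also take $I$ so small that, for $k\in I$,
\be\label{gapI}
H_k^0-E_0\ge\Lambda/C\quad\text{on states with }N_I\ge1 .
\ee

\subsection{Decay of the initial state}

Choose a smooth function $0\le w\le1$, supported inside $I$ and equal to one near $p_0$. We treat particles in this window exactly and all others to first order:
\be
X(z)=\Omega-\gamma\int w(k)\,c_k^\dagger G_k\ket1\,dk-\gamma Y,\qquad
Y=\iint Y_{kq}\,c_k^\dagger d_q^\dagger\Omega\,dk\,dq,\qquad Y_{kq}=\frac{1-w(k)}{E_{kq}-i\gamma^2}.
\ee
On the support of $1-w$ one has $|E_{kq}|\ge|k||k-q|/C$. Hence $\|Y\|_+^2$ and $\sup_k\int|Y_{kq}|dq$ are $O(\ln\gamma^{-1})$. Equation~\eqref{pull} gives
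\be\label{HX}
(H-z)X=(E_0-z)\Omega-\gamma^2\Big[\psi^\dagger\!\int w\,G_k\ket1\,dk+VY\Big]-\gamma(E_0-z+i\gamma^2)Y .
\ee
The last term is $O_-(\gamma^3\ln\gamma^{-1})$. Inserting $G_k-G_k^0=-\gamma G_kVG_k^0$ and $\partial_zG_k=G_k^2$ into Eq.~\eqref{stokes}, we find
\be\label{B}
\int w\,G_k\ket1\,dk=\ket B+O_+(\gamma),\qquad B(q)=\int\frac{w(k)\,dk}{E_{kq}-i0}.
\ee
The bracket in Eq.~\eqref{HX} therefore equals $-\Sigma_\gamma\Omega+r+O_-(\gamma)$, where
\be
\Sigma_\gamma=-\int B\,dq-\iint Y_{kq}\,dk\,dq,\qquad
r=c^\dagger\big(\ket B+\psi Y\big)-\iint Y_{kq}\,c_k^\dagger\ket1\,dk\,dq .
\ee
In the limit \eqref{limit}, $\mathrm{Im}\,B\to\pi/(p_0-q)$, and $\iint Y_{kq}$ tends to a real number by dominated convergence. So $\Sigma_\gamma\to\Sigma$ with $\mathrm{Im}\,\Sigma=-\pi\ell_0$.

The vector $r$ can be absorbed into $X$. It is a sum of terms $\int f(k)c_k^\dagger u\,dk$, where $u$ has at most three excitations and $\|f\|_\infty\|u\|\le C\ln\gamma^{-1}$. At fixed momenta of the excitations in $u$, the energy $x=H^0-E_0$ is a quadratic polynomial in $k$ with leading coefficient close to one. The set of $k$ with $|x|\le\epsilon$ thus has measure at most $C\sqrt\epsilon$, for every $\epsilon>0$. It follows that
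\[
\int\frac{1+|x|}{x^2+\gamma^2}\,dk\le C\gamma^{-3/2}.
\]
Since $\Lambda\le C(1+|x|)$, the vector $\chi=(H^0-E_0-i\gamma)^{-1}r$ obeys $\|\chi\|_+\le C\gamma^{-3/4}\ln\gamma^{-1}$. Then $r=(H-z)\chi+O_-(\gamma^{1/4}\ln\gamma^{-1})$, and we arrive at
\be\label{quasi}
(H-z)(X+\gamma^2\chi)=(E_*-z)\Omega+o_-(\gamma^2),\qquad E_*=E_0+\gamma^2\Sigma\equiv E_r-i\Gamma/2 .
\ee

We now pass to the time domain. Take $j\ge0$ with $\int j=1$ and with a smooth, compactly supported Fourier transform $\hat j$. For a small fixed $\theta>0$ put $j_\theta(t)=(\gamma^2/\theta)\,j(\gamma^2t/\theta)$ and
\be
a(t)=\int_{-\infty}^t j_\theta(t')\,e^{-iE_rt'-iE_*(t-t')}dt',\qquad
\hat a(E)=\frac{\hat j\big(\theta(E-E_r)/\gamma^2\big)}{i(E_*-E)} .
\ee
Apply $(H-z)^{-1}$ and then $\cL_t$ to Eq.~\eqref{quasi}. By Eq.~\eqref{resp}, uniformly in $t$,
\be\label{state}
\int_{-\infty}^t j_\theta(t')\,e^{-iE_rt'-iH(t-t')}\Omega\,dt'=a(t)\Omega-\int c_k^\dagger\Phi_k\,dk+o(1),\qquad
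\Phi_k=\gamma\,w(k)F_t(H_k)\ket1 .
\ee

The smearing of the injection time can be removed. Let $o_\theta(1)$ denote terms that vanish when the limit \eqref{limit} is followed by $\theta\to0$. For $\gamma^2t\ge\sqrt\theta$,
\be\label{aa}
|a(t)|^2=e^{-\Gamma t}+o_\theta(1),\qquad
\mathcal A(t)\equiv\Gamma\int_{-\infty}^t|a|^2dt'=1-e^{-\Gamma t}+o_\theta(1),
\ee
and the left side of Eq.~\eqref{state} is $e^{-iHt}\hat j\big(\theta(H-E_r)/\gamma^2\big)\Omega+o_\theta(1)$. Its overlap with $\Omega$ at $\gamma^2t=\sqrt\theta$ shows that its norm is $1-o_\theta(1)$. Since $|\hat j|\le1$ and $\hat j$ has compact support, the spectral measures of $(H-E_r)/\gamma^2$ in the state $\Omega$ are tight. Consequently the left side of Eq.~\eqref{state} equals $e^{-iHt}\Omega+o_\theta(1)$ for all $\gamma^2t\ge\sqrt\theta$. For $0\le\gamma^2t\le\sqrt\theta$, tightness gives $e^{-iHt}\Omega=e^{-iE_rt}\Omega+o_\theta(1)$, so the difference in Eq.~\eqref{main} is $o_\theta(1)$ at these times.

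Next we compute the norm of $\Phi_k$. For a bounded real function $f$ of $k$, the spectral theorem gives
\be\label{rho}
\int f\,\|\Phi_k\|^2dk=\gamma^2\int|F_t(E)|^2\varrho_f(E)\,dE,\qquad
\varrho_f(E)=\frac1\pi\,\mathrm{Im}\int w^2f\,\langle1|G_k(E+i0)\ket1\,dk .
\ee
Here $\varrho_f\,dE$ is a measure of bounded mass, and $|\varrho_f|\le\|f\|_\infty\varrho_1$. By Eq.~\eqref{stokes}, $\varrho_1$ is bounded in a fixed neighborhood of $E_0$. As in Eq.~\eqref{B}, it tends to $\ell_0$ for $E-E_0=O(\gamma^2)$. By Eq.~\eqref{F}, the energies $|E-E_0|>N\gamma^2$ contribute only $O(1/N)+O(\gamma^2)$. Since $\gamma^2\int|F_t|^2dE=\mathcal A(t)/\ell_0$, we obtain
\be\label{mass}
\int\|\Phi_k\|^2dk=\mathcal A(t)+o(1),\qquad \|(H_k-E_0)\Phi_k\|\le C\gamma ,
\ee
where the second estimate is immediate from Eq.~\eqref{F}. In particular $\int\|\Phi_k\|_+^2dk\le C$.

By Eqs.~\eqref{gapI} and \eqref{mass}, the part of $\Phi_k$ with $N_I\ge1$ has norm $\|\cdot\|_+$ at most $C\gamma(1+\|\Phi_k\|_+)$. Equation~\eqref{norm} shows that this part can be dropped, and that the rest has no exchange term. Thus for $\gamma^2t\ge\sqrt\theta$
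\be\label{obs}
\langle\varphi(\hat p)\rangle_t=e^{-\Gamma t}\varphi(p_0)+\int\langle\Phi_k,\varphi(\hat p)\Phi_k\rangle\,dk+o_\theta(1),
\ee
with $\hat p=p_0-k-\Pi$ under the integral. This establishes the loss term of Eq.~\eqref{kin}. The rate $\Gamma$ takes its Golden Rule value for every $\mu$, because integration over $k$ moves the ladder away from its singularities.

\section{Asymptotic distribution}\label{asym}

\subsection{Momentum of the emitted particle}

Put $\sigma=\gamma+|\eta-1|$. In the limit \eqref{limit},
\be
\gamma/\sigma\to\alpha,\qquad(\eta-1)/2\sigma\to m,\qquad\alpha+2|m|=1,\qquad\mu=m/\alpha .
\ee
Write $k=p_0+\sigma\kappa$ and $\hat q=-\Pi$, so that $\hat p=\hat q-\sigma\kappa$. For bounded real or complex $\kappa$, as quadratic forms,
\be\label{scal}
H_k-E_0=A+\sigma\big[\cE_\kappa(\hat q)+\alpha V\big]+o(\sigma)\Lambda,\qquad
\cE_\kappa(q)=(p_0-q)\big[\kappa+m(p_0+q)\big].
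\ee
The operator $A$ vanishes on one-hole states. Hence
\be\label{onehole}
(H_k-z)\ket f=\sigma\ket{h_\kappa f}+\gamma c^\dagger d^\dagger\ket f+o(\sigma),\qquad
h_\kappa f=\cE_\kappa f-\alpha\int_{-1}^1f\,dq .
\ee

The creation of a second pair is a small effect. On states with a particle $k'$ and holes $q,q'$ one has $A=(k'-q)(k'-q')$. The region $|k'|>2$ contributes a constant to $\iiint\Lambda\,(A+\sigma)^{-2}$. The contribution of the rest is bounded by a multiple of
\[
\iiint_{x,y,y'>0}\frac{dx\,dy\,dy'}{[(x+y)(x+y')+\sigma]^2}=\frac{\pi}{\sqrt\sigma}.
\]
Define $\chi_f=(A+\sigma)^{-1}c^\dagger d^\dagger\ket f$. By Eq.~\eqref{scal}, $H_k-z$ differs from $A+\sigma$ by $O(\sigma)\Lambda$. Therefore
\be\label{pair}
\|\chi_f\|_+\le C\sigma^{-1/4}\|f\|_\infty,\qquad
c^\dagger d^\dagger\ket f=(H_k-z)\chi_f+O_-\big(\sigma^{3/4}\|f\|_\infty\big).
\ee

For $\mathrm{Im}\,\kappa<0$ the equation $h_\kappa f=1$ has the bounded solution
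\be
f=\frac{1}{\cE_\kappa\,(1-\alpha S)},\qquad S(\kappa)=\int_{-1}^1\frac{dq}{\cE_\kappa(q)} .
\ee
By Eq.~\eqref{Gb}, $\sigma G_k$ is bounded by $C/|\mathrm{Im}\,\kappa|$. Equations~\eqref{onehole} and \eqref{pair} then give $\sigma G_k\ket1\to\ket f$, and so
\be\label{nu}
\sigma\langle1|G_k\ket1\to\frac{S}{1-\alpha S}=\int\frac{d\nu(\kappa')}{\kappa-\kappa'} .
\ee
To identify $\nu$, note that $h_\kappa=\rho^{-1}(\kappa-M)\rho^{-1}$, where
\be\label{M}
\rho(q)=(p_0-q)^{-1/2},\qquad M=-m(p_0+q)+\alpha\,|\rho\rangle\langle\rho|
\ee
and $M$ acts in $L^2(-1,1)$. Thus $\nu$ is the spectral measure of $M$ in the vector $\rho$. Its total mass is $\|\rho\|^2=\ell_0$.

Now let $f$ be a smooth, compactly supported function of $\kappa$. Use Eq.~\eqref{stokes} in the variable $\kappa$, together with dominated convergence. This gives $\varrho_f(E)\to\int f\,d\nu$, uniformly for $E-E_0=O(\gamma^2)$. By Eq.~\eqref{rho}, uniformly in $t$,
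\be\label{marg}
\int f(\kappa)\,\|\Phi_k\|^2dk=\frac{\mathcal A(t)}{\ell_0}\int f\,d\nu+o(1).
\ee

The measure $\nu$ is explicit. For $m\ne0$ write $\kappa=-m(p_0+q_\kappa)$, so that $\cE_\kappa(q)=m(p_0-q)(q-q_\kappa)$. In the band $|q_\kappa|<1$,
\be\label{ac}
S(\kappa-i0)=\frac{\ell_0-\ln\frac{1+q_\kappa}{1-q_\kappa}+i\pi\,\mathrm{sgn}\,m}{m\,(p_0-q_\kappa)},\qquad
d\nu=\frac{dq_\kappa}{(p_0-q_\kappa)\,|1-\alpha S|^2}.
\ee
This is the first term of Eq.~\eqref{W} at $p=q_\kappa$. The band edges carry no atoms, since $S/(1-\alpha S)$ grows at most logarithmically there.

Below the band $S$ is negative, and above it $S$ decreases from $+\infty$ to $0$. For $\alpha>0$ there is therefore exactly one pole, at $\kappa_b=\alpha(b-\mu p_0)$. Its residue is $Z$, with $b$ and $Z$ given by Eq.~\eqref{bZ}, and $\phi_b\propto1/\cE_{\kappa_b}$. For $m=0$ the measure $\nu$ consists of this atom alone, and for $\alpha=0$ there is no atom. In every case $\int W_\mu\,dp=\nu(\mathbb R)=\ell_0$.

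It remains to find the impurity momentum at given $\kappa$. Take an arbitrary sequence of times accompanying the limit \eqref{limit}, and consider the joint distribution of $\kappa$ and $\hat p$ in the family $\Phi_k$. These distributions are tight by Eqs.~\eqref{mass} and \eqref{marg}. Along a subsequence they converge to a measure
\be\label{joint}
\mathcal A\,\ell_0^{-1}\,d\nu(\kappa)\,n_\kappa(dp),
\ee
where $\mathcal A=\lim\mathcal A(t)$ and each $n_\kappa$ is a probability measure. We may assume $\mathcal A>0$. The next two subsections determine $n_\kappa$.

\subsection{Distribution function (bound state)}

Let $\alpha>0$. At $\kappa=\kappa_b$ the remaining system lies at the bottom of its spectrum, up to $o(\sigma)$, and a variational argument suffices. For small real $\xi$ define on $[-1,1]$
\be
\lambda(q)=\cE_{\kappa_b}(q)+\xi\varphi(q)-\Delta_\xi,\qquad\alpha\int_{-1}^1\frac{dq}{\lambda(q)}=1 .
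\ee
By the implicit function theorem, the second condition fixes $\Delta_\xi=\xi\int\varphi\,\phi_b^2\,dq+O(\xi^2)$, and $\lambda>0$. Extend $\lambda$ continuously by constants outside $[-1,1]$. We claim that on the whole sector $Q=-1$, for every $\epsilon>0$,
\be\label{Vlow}
-\alpha V\le\lambda(\hat q)+C\sqrt\epsilon+C_\epsilon A .
\ee

For a unit vector $u$ we have $-\langle V\rangle\le\|du\|^2+2\sqrt2\,\|cu\|$. Splitting $c$ at $|k|=1+\epsilon$ and using Eq.~\eqref{A} gives $\|cu\|\le\sqrt{2\epsilon}+C_\epsilon\langle A\rangle^{1/2}$. Call a hole deep if $|q|<1-\epsilon$. The part of $d$ with the other momenta has norm $\sqrt{2\epsilon}$. The Cauchy-Schwarz inequality with weight $\lambda$ then gives
\be
\alpha\|du\|^2\le\int_{|q|<1-\epsilon}\lambda(q)\,\langle d_q^\dagger d_q\rangle\,dq+C\sqrt\epsilon .
\ee

So Eq.~\eqref{Vlow} follows if, in every configuration, the sum of $\lambda$ over the deep holes is at most $\lambda(\hat q)+C_\epsilon A$. This is trivial when there is no deep hole. Otherwise pick one, with momentum $q$. The other excitations have total charge zero, energy $T'$ and momentum $\Pi'$. By the free version of Eq.~\eqref{sub} at $\eta=1$,
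\be
A=T'+\tfrac12(\Pi'^2-2q\Pi')\ge(T'+|\Pi'|)/C_\epsilon .
\ee
Thus $|\hat q-q|=|\Pi'|\le C_\epsilon A$. The number of other deep holes is at most $2T'/\epsilon\le C_\epsilon A$. Since $\lambda$ is bounded and Lipschitz, the claim is proved.

Insert Eq.~\eqref{Vlow} into Eq.~\eqref{scal}. For $|\hat q|\le1$ we have $\cE_{\kappa_b}(\hat q)-\lambda(\hat q)=\Delta_\xi-\xi\varphi(\hat q)$. For $|\hat q|>1$ the two sides differ by at most $CA$, by Eq.~\eqref{A}. All multiples of $A$ are absorbed by $A/\sigma$ as $\sigma\to0$. For $|\kappa-\kappa_b|<\epsilon$ we obtain
\be\label{var}
\frac{H_k-E_0}{\sigma}\ge\Delta_\xi-\xi\varphi(\hat p)-C\sqrt\epsilon-o(1).
\ee

Take the expectation value in $\Phi_k$ and integrate over $k$ with a nonnegative cutoff around $\kappa_b$. The range of $k$ has length $O(\sigma)$, so by Eq.~\eqref{mass} the left side is $O(\gamma/\sqrt\sigma)\to0$. Letting $\epsilon\to0$ gives $\xi\int\varphi\,dn_{\kappa_b}\ge\Delta_\xi$. This holds for both signs of $\xi$, and therefore
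\be\label{nb}
n_{\kappa_b}(dp)=\phi_b(p)^2\,dp .
\ee

\subsection{Distribution function (scattering states)}

Let $m\ne0$. Fix $\kappa_*$ inside the band and put $q_*=q_{\kappa_*}$. The hole now moves away from the impurity, although only with a velocity of order $\sigma$. With $P=q-\sigma\kappa$,
\be
H_{kq}-E_0=E_{kq}+\Big[H(P)-\frac{P^2}{2\eta}\Big],\qquad
\partial_qH_{kq}=\partial_qE_{kq}-\frac\Pi\eta,\qquad\partial_q^2H_{kq}=\frac1\eta-1 .
\ee
The function $E_{kq}/\sigma$ converges to $\cE_\kappa(q)$ together with its $q$ derivative. At $(\kappa_*,q_*)$ we have $\cE=0$ and $\partial_q\cE=m(p_0-q_*)\ne0$.

We check condition \eqref{mourre}. Choose $\beta$ so large that $\beta$ times the term $|\Pi|/C$ in Eq.~\eqref{sub} exceeds $|\Pi|/\eta$. Then choose $\epsilon$ so small that
\[
\mathrm{sgn}(m)\,\partial_q\cE_\kappa+\beta\cE_\kappa\ge|m|(p_0-1)/2\qquad\text{for }|\kappa-\kappa_*|,\ |q-q_*|\le\epsilon .
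\]
The error in Eq.~\eqref{sub} is $o(\sigma)$. Hence Eq.~\eqref{mourre} holds for both $H_{kq}$ and $H^0_{kq}$, with $g=\sigma$ and the sign of $m$.

At complex $q$, Eq.~\eqref{coerc} gives $|H^0_{kq}-z|\ge y\Lambda_\sigma/C$. Integrating over the momenta of one pair, we find $\|G^0_{kq}c^\dagger d^\dagger\Omega\|_+\le Cy^{-1}\sqrt{\ln\sigma^{-1}}$. The resolvent identity, Eq.~\eqref{Gb} and $\gamma\le\sigma$ give the same bound for $G_{kq}$, with $y^{-2}$ in place of $y^{-1}$. Furthermore,
\be
G_{kq}\Omega=\frac{\Omega-\gamma\,G_{kq}c^\dagger d^\dagger\Omega}{E_{kq}+E_0-z},\qquad|E_{kq}+E_0-z|\ge\frac{y\sigma}{C}.
\ee

Let $v(q)$ be smooth, supported in $|q-q_*|<\epsilon$, and equal to one near $q_*$. Equation~\eqref{stokes} now yields
\be\label{vG}
\gamma\int v\,G_{kq}\Omega\,dq=\gamma\int\frac{v\,dq}{E_{kq}-i0}\,\Omega+O_+\Big(\frac{\gamma^2}{\sigma}\sqrt{\ln\sigma^{-1}}\Big).
\ee
The $z$ dependence fits within this error, because the $z$ derivative of the left side is $O(\gamma/\sigma^2)$.

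Restrict $\kappa$ to a neighborhood of $\kappa_*$ so small that $q_\kappa$ stays in the interior of the set where $v=1$. Then $f_k(q)=[1-v(q)]/E_{kq}$ is bounded by $C/\sigma$. Consider the vector
\be
X_k(z)=\int v(q)\,d_q^\dagger G_{kq}\Omega\,dq+\ket{f_k}-\gamma\chi_{f_k} .
\ee
Using Eqs.~\eqref{pull}, \eqref{pair}, \eqref{vG} and $\psi\Omega=\ket1$, we get
\be
(H_k-z)X_k=D_k\ket1+O_-(\gamma\sigma^{-1/4}),\qquad D_k=1-\gamma\int_{-1}^1\frac{dq}{E_{kq}-i0}.
\ee
The number $D_k$ tends to $1-\alpha S(\kappa-i0)$, which is nonzero by Eq.~\eqref{ac}. Apply $\gamma G_k$ and then $\cL_t$. By Eq.~\eqref{resp}, uniformly in $t$,
\be\label{out}
D_k\Phi_k=\gamma\int v(q)\,d_q^\dagger\Theta_{kq}\,dq+O(\sigma^{-1/4}),\qquad\Theta_{kq}=F_t(H_{kq})\Omega .
\ee
The terms $\ket{f_k}$ and $\gamma\chi_{f_k}$ contribute $O(\gamma/\sigma)$ and $O(\gamma^2\sigma^{-5/4})$, and are included in the error.

By Eq.~\eqref{F}, $\|(H_{kq}-E_0)\Theta_{kq}\|\le C$ and $\|\Theta_{kq}\|_+\le C\gamma^{-2}$. Hence $\|(H^0_{kq}-E_0)\Theta_{kq}\|_-\le C/\gamma$. On states with $|\Pi|>\epsilon$, Eq.~\eqref{sub} gives $H^0_{kq}-E_0\ge\Lambda/C_\epsilon$. By Eq.~\eqref{norm}, this part of $\Theta_{kq}$ contributes only $O(1)$ to Eq.~\eqref{out}. In the remaining part the impurity momentum $q-\sigma\kappa-\Pi$ lies within $3\epsilon$ of $q_*$.

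The component of $\Phi_k$ with $|\hat p-q_*|>3\epsilon$ therefore has norm $O(\sigma^{-1/4})$. Its squared norm, integrated over a range of $k$ of length $O(\sigma)$, is $O(\sqrt\sigma)$ and vanishes. Since $\kappa_*$ is arbitrary and $\epsilon$ is arbitrarily small,
\be\label{nc}
n_\kappa(dp)=\delta(p-q_\kappa)\,dp
\ee
for $\nu$-almost every $\kappa$ in the band.

Equations~\eqref{ac}, \eqref{nb} and \eqref{nc} show that the $p$ marginal of the measure \eqref{joint} is $\mathcal A\,W_\mu(p_0,p)\,dp/\ell_0$. The sequence of times was arbitrary, so uniformly in $t$
\be
\int\langle\Phi_k,\varphi(\hat p)\Phi_k\rangle\,dk=\frac{\mathcal A(t)}{\ell_0}\int W_\mu(p_0,p)\,\varphi(p)\,dp+o(1).
\ee
Substituting this into Eq.~\eqref{obs}, using Eq.~\eqref{aa} and letting $\theta\to0$, we obtain Eq.~\eqref{main}. This completes the proof of the theorem.

\section{Average momentum}\label{mean}

The asymptotic momentum $p_\infty=\ell_0^{-1}\int p\,W_\mu\,dp$ follows from a second sum rule. By Eq.~\eqref{M},
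\[
\int\kappa\,d\nu=\langle\rho,M\rho\rangle=-m(2p_0\ell_0-2)+\alpha\ell_0^2 .
\]
For finite $\mu\neq0$ this gives $\int q_\kappa\,d\nu=p_0\ell_0-2-\ell_0^2/\mu$. In this integral the atom enters with $q_{\kappa_b}=-b/\mu$, while its actual mean momentum is $\bar p=\int p\,\phi_b^2\,dp$. Hence
\be\label{pinf}
p_\infty=p_0-\frac{2}{\ell_0}-\frac{\ell_0}{\mu}+\frac{Z}{\ell_0}\Big(\bar p+\frac b\mu\Big).
\ee

As $\mu\to0$ we have $b,Z\to\ell_0$. All the weight goes to the bound state, and $p_\infty\to p_0-\ell_0(p_0^2-1)/2$, the Bethe ansatz value \cite{Burovski}. In the opposite limit, replacing $p_0-q$ by $p_0\mp1$ in Eq.~\eqref{bZ} gives
\be
Z\le\frac{(p_0+1)\,\mu^2}{2\sinh^2[\,|\mu|(p_0-1)/2\,]} .
\ee
For large $|\mu|$ the Golden Rule value $p_0-2/\ell_0$ is thus corrected by $-\ell_0/\mu$, up to exponentially small terms. The correction is negative for a heavy impurity and positive for a light one, so $p_\infty$ is not monotonic in $\mu$.

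The crossover is most pronounced for a fast impurity. After the limit \eqref{limit}, let $p_0\to\infty$ at fixed $s=\mu p_0/2$, which corresponds to $(\eta-1)p_0/4\gamma$. Then $\ell_0\simeq2/p_0$, and Eq.~\eqref{bZ} gives $b/\mu\to\coth s$ and $\bar p+b/\mu\to s/\sinh^2s$. The binding probability and the asymptotic momentum become
\be\label{fast}
\frac{Z}{\ell_0}\to\frac{s^2}{\sinh^2s},\qquad
p_\infty\to-\frac1s\left[1-\Big(\frac{s}{\sinh s}\Big)^4\right].
\ee
Both known distributions, Eqs.~\eqref{nB} and \eqref{nL}, give a positive $p_\infty$ that vanishes as $1/p_0$. In the crossover $p_\infty$ remains finite. It is negative for every $s>0$ and is close to $-1/2$ at $s=4/3$.

Reversal of the velocity is known in other regimes: for a fixed heavy mass with $p_0$ just above the Fermi momentum \cite{Burovski}, and for strong coupling to a Bose gas \cite{Will}. Here it occurs for a fast impurity at arbitrarily weak coupling and arbitrarily small mass mismatch.

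\section{Summary and discussion}\label{disc}

We have obtained the kinetic equation for an impurity in a Tonks-Girardeau gas for every way of approaching the point $\gamma=0$, $\eta=1$ from the repulsive side. Its kernel is determined by the spectral measure of the operator \eqref{M}, a rank-one perturbation of a multiplication operator. The Golden Rule kernel and the ladder kernel of Ref.~\cite{Gamayun} correspond to keeping only the first or only the second term of that operator. The derivation includes any number of particle-hole pairs and is uniform in time. In particular, although integrability is broken for $\eta\ne1$, no later stage of relaxation changes the distribution at leading order.

The result is limited to zero temperature and to a fixed initial momentum $|p_0|\ne1$, and we have not estimated the rate of convergence. Repulsion is used in the variational bound \eqref{var}. For attraction the impurity-hole bound state lies above the continuum, and its stability requires a different argument.

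We have also not treated an external force. A force of order $\gamma^2$ changes the momentum of the impurity-hole pair by order $\gamma$ during the collision time $1/\gamma$. This is also the force at which the bound state is expected to break up \cite{SGK}. We therefore expect the kernel of the driven problem to depend on the force, so that adding a drift term to Eq.~\eqref{kin} would not be enough. This question remains open.

\end{document}
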